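\documentclass[12pt, a4paper]{amsart}
\usepackage[hmargin=30mm, vmargin=25mm, includefoot, twoside]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{introdefn}[introthm]{Definition}
\newtheorem{introques}[introthm]{Question}
\numberwithin{equation}{section}

\def\NN{\mathbb{N}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\HH{\mathscr{H}}
\def\KK{\mathcal{K}}
\def\E{\mathcal{E}}
\def\A{\mathcal{A}}
\def\Q{\mathcal{Q}}
\def\Nd{\mathcal{N}}
\def\B{\mathfrak{B}}
\def\K{\mathfrak{K}}
\def\diam{\operatorname{diam}}
\def\rank{\operatorname{rank}}
\def\Ccl{C^*_{cl}}

\begin{document}

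\title[Clifford quasi-locality and $K$-theory]{Clifford quasi-locality and the $K$-theory of quasi-local algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce the Clifford quasi-local algebra of a discrete metric space with bounded geometry. It lies between the strongly quasi-local algebra and the quasi-local algebra, and it is strictly larger than the former whenever Property A fails. We prove that it has the same $K$-theory as the Roe algebra for every space which coarsely embeds into Hilbert space, strengthening a theorem of Bao, Chen and Zhang. For spaces which coarsely embed into a CAT(0) cube complex, possibly of infinite dimension, we prove the same for the whole quasi-local algebra. This applies to the box space of Arzhantseva, Guentner and \v{S}pakula and to Osajda's non-exact cubulated groups.
\end{abstract}

\maketitle
\parskip 4pt

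\section{Introduction}

Let $X$ be a discrete metric space with bounded geometry and $\HH$ a separable infinite-dimensional Hilbert space. Two $C^*$-algebras of locally compact operators on $\ell^2(X;\HH)$ go back to Roe's index theory on open manifolds \cite{Roe88}. The \emph{Roe algebra} $C^*(X)$ is generated by those of finite propagation. The \emph{quasi-local algebra} $C^*_q(X)$ consists of those $T$ for which $\|\chi_AT\chi_B\|\to0$ as $d(A,B)\to\infty$. The $K$-theory of the first is the subject of the coarse Baum-Connes conjecture, while the $K$-theory of the second receives the indices of uniform pseudo-differential operators \cite{Eng19}. One would therefore like to know when the inclusion $C^*(X)\subseteq C^*_q(X)$ induces an isomorphism in $K$-theory.

The algebras themselves are equal if $X$ has Property A, by \v{S}pakula and Zhang \cite{SZ20}. Ozawa \cite{Oza} showed that they differ for expanders, and Fu, Li and Zhang \cite[Theorem A]{FLZ} showed that they differ for every space without Property A.

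To compare the $K$-theories, Bao, Chen and Zhang \cite{BCZ23} introduced the \emph{strongly quasi-local algebra} $C^*_{sq}(X)$, whose elements almost commute with all slowly varying functions from $X$ to the unit ball of the compact operators. Their main theorem says that $K_*(C^*(X))\to K_*(C^*_{sq}(X))$ is an isomorphism if $X$ coarsely embeds into Hilbert space, and they asked whether $C^*_q(X)$ has this $K$-theory too. It has since been proved that $C^*_{sq}(X)=C^*(X)$ for all $X$ \cite[Theorem D]{FLZ}, so their theorem does not reach any operator outside the Roe algebra. The closest result which does is due to Li, Zhang and Zhu \cite[Section 7]{LZZa}: the map $K_0(C^*(X))\to K_0(C^*_q(X))$ is injective for coarsely embeddable sequences of graphs with large girth. Surjectivity is left open there, even for the box space of \cite{AGS12}. The same paper shows that the analogous map for uniform algebras is not surjective for certain expanders.

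In this paper we prove isomorphism theorems for algebras which are strictly larger than the Roe algebra. The first is obtained by testing against far fewer functions than in \cite{BCZ23}. Let $\Lambda$ be the antisymmetric Fock space over $\ell^2(\NN)$. For $\xi$ in the real Hilbert space $\ell^2_\RR$, let $a(\xi)\in\B(\Lambda)$ be the annihilation operator and $c(\xi):=a(\xi)+a(\xi)^*$ the Clifford multiplication. A bounded map $\xi:X\to\ell^2_\RR$ gives multiplication operators on $\ell^2(X;\HH)\otimes\Lambda$, again denoted by $a(\xi)$ and $c(\xi)$.

\begin{introdefn}\label{defn:cl}
An operator $T\in\B(\ell^2(X;\HH))$ is \emph{Clifford quasi-local} if for every $\varepsilon>0$ there are $\delta,R>0$ such that
\[
\|[T\otimes 1,c(\xi)]\|<\varepsilon
\]
for every map $\xi$ from $X$ to the unit ball of $\ell^2_\RR$ with $\|\xi(x)-\xi(y)\|\le\delta$ whenever $d(x,y)\le R$. The locally compact Clifford quasi-local operators form the \emph{Clifford quasi-local algebra} $\Ccl(X)$.
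\end{introdefn}

We have $C^*(X)=C^*_{sq}(X)\subseteq\Ccl(X)\subseteq C^*_q(X)$. Our first result is the following:

\begin{introthm}\label{thm:B}
Let $X$ be a discrete metric space with bounded geometry.
\begin{enumerate}
\item If $X$ coarsely embeds into Hilbert space, then the inclusion $C^*(X)\hookrightarrow\Ccl(X)$ induces an isomorphism in $K$-theory.
\item $C^*(X)=\Ccl(X)$ if and only if $X$ has Property A.
\end{enumerate}
\end{introthm}

Part (1) has the same hypothesis as the theorem of Bao, Chen and Zhang. By part (2), it concerns a strictly larger algebra whenever $C^*(X)\neq C^*_q(X)$.

Our second result treats the quasi-local algebra itself. The \emph{Hamming cube} $\Q$ is the set of finitely supported $\{0,1\}$-valued sequences with the $\ell^1$-metric. Any countable set of vertices in a CAT(0) cube complex, with the edge-path metric, embeds isometrically into $\Q$: send a vertex to the set of hyperplanes which separate it from a base vertex. The complex need not be finite-dimensional or locally finite.

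\begin{introthm}\label{thm:C}
Let $X$ be a discrete metric space with bounded geometry which coarsely embeds into $\Q$, for example via a CAT(0) cube complex. Then the inclusion $C^*(X)\hookrightarrow C^*_q(X)$ induces an isomorphism in $K$-theory.
\end{introthm}

This answers the question of \cite{BCZ23} for such spaces. Together with Yu's theorem \cite{Yu00}, it identifies $K_*(C^*_q(X))$ with the coarse $K$-homology of $X$. It covers the two basic constructions of coarsely embeddable spaces without Property A, namely the box space of \cite{AGS12} and the groups of \cite{Osa20}.

In Theorems \ref{thm:B}(1) and \ref{thm:C}, the coarse embedding can be replaced by a uniformly expansive map whose fibres have Property A (Theorem \ref{thm:general}). In this form both results also apply to some spaces which do not coarsely embed into Hilbert space (Example \ref{ex:lifts}).

Let us describe the proofs. As in \cite{BCZ23}, a Mayer-Vietoris argument reduces the problem to sequences of finite subspaces. We map each of these into a finite cube with weighted coordinates. In place of the Bott-Dirac operator and twisted algebras, we use the Julg-Valette operator \cite{JV84} in the cubical form of Brodzki, Guentner and Higson \cite{BGH19}. It defines a virtual vector bundle of rank one. Twisting by this bundle moves a $K$-theory class into the Roe algebra, and collapsing the cube one coordinate at a time shows that the twist does not change the class. This is the familiar pattern of a $\gamma$-element argument; compare \cite{SW13} for maximal Roe algebras.

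The twist is defined only if the operators in question almost commute with the bundle (Proposition \ref{prop:commutator}). For Clifford quasi-local operators, this follows from a Fock space model of the Julg-Valette operator. For general quasi-local operators, the main new ingredient is Lemma \ref{lem:row}. It says that after a small damping, the derivative of a quasi-local operator at a point is concentrated on the walls passing close to that point. For a map into $\Q$ there are boundedly many such walls.

That bound is not available for a general map into Hilbert space, and we do not settle the question of \cite{BCZ23} for all coarsely embeddable spaces. A positive answer to the following would do so.

\begin{introques}
Suppose that a space of bounded geometry coarsely embeds into Hilbert space. Does it admit a uniformly expansive map to $\Q$ with Property A fibres?
\end{introques}

Section \ref{sec:pre} fixes notation and recalls some facts on quasi-locality. Section \ref{sec:cl} studies Clifford quasi-local algebras and proves Theorem \ref{thm:B}(2). Section \ref{sec:MV} contains the Mayer-Vietoris reduction. The bundle is constructed in Section \ref{sec:JV}, and its commutators are estimated in Section \ref{sec:comm}. The isomorphism theorems are proved in Section \ref{sec:proof}.

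\section{Preliminaries}\label{sec:pre}

Throughout, $(X,d)$ is a discrete metric space with bounded geometry. Thus $N(R):=\sup_x|B(x,R)|$ is finite for each $R$, where $B(x,R)$ is the closed ball. We write $\Nd_R(A)$ for the closed $R$-neighbourhood of $A$.

\subsection{Notions in coarse geometry}

Subsets $A,B\subseteq X$ are \emph{$R$-separated} if $d(x,y)>R$ for all $x\in A$ and $y\in B$. A subset $Y$ is \emph{sparse} if $Y=\bigsqcup_nX_n$ for finite, possibly empty, sets $X_n$ with $d(X_n,Y\setminus X_n)\to\infty$. A map $f:X\to Z$ to a metric space is \emph{uniformly expansive} if $d_Z(f(x),f(y))\le\rho(d(x,y))$ for some non-decreasing function $\rho$. It is a \emph{coarse embedding} if, in addition, for each $r$ the sets $F\subseteq X$ with $\diam f(F)\le r$ have uniformly bounded diameters.

\begin{defn}
A family of metric spaces has \emph{Property A uniformly} if for all $R,\varepsilon>0$ there is $S>0$ with the following property. Each member $F$ carries probability measures $(\mu_x)_{x\in F}$ such that $\mu_x$ is supported in $B(x,S)$ and $\|\mu_x-\mu_y\|_1\le\varepsilon$ whenever $d(x,y)\le R$. For a single space of bounded geometry this is \emph{Property A}.

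A map $f:X\to Z$ has \emph{Property A fibres} if, for each $r>0$, the finite sets $F\subseteq X$ with $\diam f(F)\le r$ have Property A uniformly.
\end{defn}

Every coarse embedding has Property A fibres.

\begin{defn}
A \emph{weighted cube} is a set $\{0,1\}^m$, $m\geq1$, with weights $w_1,\dots,w_m\in(0,1]$ and the metric $d_w(v,v'):=\sum_{i:\,v_i\neq v'_i}w_i$.
\end{defn}

The next fact is the standard cut decomposition.

\begin{lem}\label{lem:cuts}
Every finite subset of a Hilbert space embeds isometrically into a weighted cube. The same holds for finite subsets of $\Q$, with all weights equal to $1$.
\end{lem}

\begin{proof}
The second statement is clear. For the first, we may assume that the set lies in $\RR^k$. If $g$ is a standard Gaussian vector, then
\[
\|p-q\|=\sqrt{\pi/2}\;\EE\int_\RR\big|1_{\langle g,p\rangle>s}-1_{\langle g,q\rangle>s}\big|\,ds .
\]
Group the pairs $(g,s)$ according to the subset which they cut out of the finite set. This writes the metric as a finite positive combination of functions $|\chi_U(p)-\chi_U(q)|$. Take the $\chi_U$ as coordinates, repeating them to make the weights at most $1$.
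\end{proof}

\subsection{Roe algebras and quasi-local algebras}

Let $\KK$ be a separable Hilbert space. We regard $T\in\B(\ell^2(X;\KK))$ as a matrix $(T_{xy})$ with entries in $\B(\KK)$. It has \emph{propagation at most $R$} if $T_{xy}=0$ for $d(x,y)>R$, and it is \emph{diagonal} if this holds with $R=0$. It is \emph{locally compact} if $\chi_FT$ and $T\chi_F$ are compact for all finite $F$. It is \emph{supported on $Y$} if $T=\chi_YT\chi_Y$, and then we also regard it as an operator on $\ell^2(Y;\KK)$. For locally compact $T$, set
\begin{align*}
\beta_T(R)&:=\inf\{\|T-S\|: S\text{ is locally compact with propagation at most }R\},\\
\omega_T(R)&:=\sup\{\|\chi_AT\chi_B\|: A,B\text{ are }R\text{-separated}\}.
\end{align*}
Taking $\KK=\HH$, the algebras $C^*(X)$ and $C^*_q(X)$ are defined by the conditions $\beta_T(R)\to0$ and $\omega_T(R)\to0$, respectively.

\begin{prop}[{\cite[Theorem 3.3]{SZ20}}]\label{prop:SZ}
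If $X$ has Property A, then $C^*(X)=C^*_q(X)$.
\end{prop}

\begin{lem}\label{lem:SZ}
Let $(F_j)$ be a countable family of finite subsets of $X$ which has Property A uniformly. Let $T_j$ be uniformly bounded compact operators on $\ell^2(F_j;\HH)$. If $\sup_j\omega_{T_j}(R)\to0$ as $R\to\infty$, then $\sup_j\beta_{T_j}(R)\to0$.
\end{lem}

\begin{proof}
A coarse disjoint union $F$ of the $F_j$ has bounded geometry and Property A. Hence $\bigoplus_jT_j\in C^*_q(F)=C^*(F)$. Compress its finite propagation approximants to each $F_j$.
\end{proof}

We need two more elementary estimates. The second comes from the proof of \cite[Theorem 2.8]{ST19}, in the form given in \cite[Lemma 6]{Oza}.

\begin{lem}\label{lem:partition}
Let $T$ be supported on $Y=\bigsqcup_jY_j$. Let $G\subseteq Y$ be such that $G\cap Y_j$ and $Y\setminus Y_j$ are $R$-separated for each $j$. Then
\[
\Big\|\Big(T-\sum_j\chi_{Y_j}T\chi_{Y_j}\Big)\chi_G\Big\|\le4\omega_T(R).
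\]
\end{lem}

\begin{proof}
Let $U$ be a random union of the $Y_j$, each included independently with probability $1/2$. Comparing entries, the operator in question is the weak expectation $4\,\EE(\chi_{Y\setminus U}T\chi_{U\cap G})$. The sets $Y\setminus U$ and $U\cap G$ are $R$-separated.
\end{proof}

\begin{lem}\label{lem:scalar}
Let $T$ be supported on $Y$, and let $g:Y\to[0,1]$ satisfy $|g(x)-g(y)|\le\delta$ whenever $d(x,y)\le R$. Then $\|[T,g]\|\le4\delta\|T\|+2\omega_T(R)/\delta$.
\end{lem}

\begin{proof}
Put $g':=\delta\lfloor g/\delta\rfloor$, $Y_j:=\{g'=j\delta\}$ and $T_k:=\sum_j\chi_{Y_{j+k}}T\chi_{Y_j}$. Then $\|g-g'\|\le\delta$ and $[g',T]=\sum_{|k|\le1/\delta}k\delta\,T_k$. We have $\|T_{\pm1}\|\le\|T\|$, and $\|T_k\|\le\omega_T(R)$ for $|k|\ge2$.
\end{proof}

\section{Clifford quasi-local algebras}\label{sec:cl}

\subsection{Clifford quasi-locality}

We use the following standard facts. The maps $a$ and $c$ are real linear, with $\|a(\xi)\|=\|c(\xi)\|=\|\xi\|$. Orthogonal transformations of $\ell^2_\RR$ are implemented by unitaries on $\Lambda$. For $\xi\in\RR^m$, the operators $a(\xi)$ and $c(\xi)$ are amplifications of the corresponding operators on the exterior algebra $\Lambda\CC^m$.

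For locally compact $T\in\B(\ell^2(X;\KK))$ and $R\ge1$, set
\[
\kappa_T(R):=\sup_\xi\|[T\otimes1,c(\xi)]\|.
\]
Here $\xi$ runs over the maps from $X$ to the unit ball of $\ell^2_\RR$ with $\|\xi(x)-\xi(y)\|\le1/R$ whenever $d(x,y)\le R$. Thus $\Ccl(X)$ is defined by the condition $\kappa_T(R)\to0$. From now on we write $T$ for its amplifications $T\otimes1$.

For each $\nu\in\{\beta,\kappa,\omega\}$, the following properties are immediate from the definitions.
\begin{itemize}
\item[(M1)] $\nu_T(R)$ is non-increasing in $R$, and is a seminorm in $T$ with $\nu_{T^*}(R)=\nu_T(R)\le2\|T\|$.
\item[(M2)] $\nu_{LTL'}\le\|L\|\,\|L'\|\,\nu_T$ for diagonal $L$ and $L'$.
\item[(M3)] $\nu_{T\oplus T'}=\max\{\nu_T,\nu_{T'}\}$ on $\ell^2(X;\KK\oplus\KK')$.
\item[(M4)] $\nu_{\sum_nT_n}=\sup_n\nu_{T_n}$ for uniformly bounded compact operators $T_n$ supported on disjoint finite sets.
\end{itemize}

\begin{prop}\label{prop:between}
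$\Ccl(X)$ is a $C^*$-algebra, and $C^*(X)\subseteq\Ccl(X)\subseteq C^*_q(X)$. Moreover, $\omega_T(R^2)\le\kappa_T(R)$.
\end{prop}

\begin{proof}
The first assertion follows from (M1) and the Leibniz rule. Suppose that $T$ has propagation at most $r\le R$. The entries of $[T,c(\xi)]$ are $T_{xy}\otimes c(\xi(y)-\xi(x))$, so the Schur test gives $\kappa_T(R)\le N(r)\|T\|/R$. Hence $C^*(X)\subseteq\Ccl(X)$.

Now let $A,B$ be non-empty and $R^2$-separated, and put $g:=\min\{1,d(\cdot,B)/R^2\}$. Then $\chi_AT\chi_B=\chi_A[g,T]\chi_B$ and $\|[T,g]\|=\|[T,c(ge_1)]\|\le\kappa_T(R)$.
\end{proof}

\subsection{Clifford quasi-locality on subspaces}

Our test functions will only be defined on subsets of $X$, and they will involve $a$ rather than $c$.

\begin{lem}\label{lem:extension}
Let $T$ be supported on $Y$ and let $R\ge1$. Let $\xi$ map $Y$ to the unit ball of $\ell^2_\RR$, with $\|\xi(x)-\xi(y)\|\le1/(2R)$ whenever $d(x,y)\le5R^2$. Then $\|[T,a(\xi)]\|\le\kappa_T(R)$.
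\end{lem}

\begin{proof}
For $x\in X$, choose a nearest point $p(x)\in Y$ and set
\[
g(x):=\Big(1-\frac{d(x,Y)}{2R^2}\Big)_+,\qquad \hat\xi(x):=g(x)\,\xi(p(x)).
\]
Let $d(x,y)\le R$. Then $|g(x)-g(y)|\le1/(2R)$. If $g(x)$ and $g(y)$ are both non-zero, then also $d(p(x),p(y))\le5R^2$. In all cases $\|\hat\xi(x)-\hat\xi(y)\|\le1/R$. Since $\hat\xi$ extends $\xi$, we get $\|[T,c(\xi)]\|\le\kappa_T(R)$.

Finally, let $U$ act as $i^k$ on the $k$-particle subspace of $\Lambda$. Then $a(\xi)=\frac12(c(\xi)+iUc(\xi)U^*)$, and $U$ commutes with $T$.
\end{proof}

\subsection{Comparison with the Roe algebra}

Here we prove Theorem \ref{thm:B}(2). The use of row operators built from a ghost follows \cite{FLZ}, and the final dimension count is in the spirit of \cite{Oza}. To control Clifford commutators, we replace the discrepancy estimates of \cite{FLZ} by free unitaries, which we split as in \cite{HP93}. We use two known theorems.
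\begin{itemize}
\item (Roe and Willett \cite{RW14}.) If $X$ fails Property A, then the uniform Roe algebra $C^*_u(X)\subseteq\B(\ell^2(X))$ contains a non-compact \emph{ghost}, that is, an operator whose entries tend to zero at infinity in $X\times X$. The ghosts form an ideal in $C^*_u(X)$.
\item (Haagerup and Thorbj{\o}rnsen \cite[Theorem B]{HT05}.) A free group $\mathbb F$ of finite rank at least two has finite-dimensional unitary representations $\pi_k$ with $\|\pi_k(z)\|\to\|\lambda(z)\|$ for all $z\in\CC[\mathbb F]$, where $\lambda$ is the regular representation.
\end{itemize}
The $\pi_k$ induce a $*$-homomorphism from $C^*_r(\mathbb F)$ to a product of matrix algebras modulo their direct sum. Hence $\limsup_k\|\pi_k(z)\|\le\|\lambda(z)\|$ also for matrices $z$ over $\CC[\mathbb F]$.

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
If $X$ has Property A, apply Propositions \ref{prop:SZ} and \ref{prop:between}. Otherwise, take a ghost $G\in C^*_u(X)$ of essential norm $2$. As in Proposition \ref{prop:between}, $\kappa_G(R)\to0$.

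The compression of $G$ to the complement of any finite set has norm at least $2$. So there are disjoint finite sets $X_n$ such that $\Phi_n:=\chi_{X_n}G\chi_{X_n}$ has norm at least $1$. Since $GG^*$ is a ghost, $\eta_n:=\max_{x\in X_n}\|\Phi_n^*\delta_x\|$ tends to zero. Choose integers $m_n\ge2$ with $m_n\to\infty$ and
\[
\varepsilon_n:=2\sqrt{m_n}\,\eta_n+1/n\to0.
\]

\emph{Step 1: free rows.} Fix $n$ and write $m=m_n$, $\Phi=\Phi_n$. Let $\mathbb F$ be free on generators $g_{x,j}$, where $x\in X_n$ and $1\le j\le m$. For a unitary representation $\pi$ of $\mathbb F$ on $\KK$, define $S^\pi:\ell^2(X_n;\KK^m)\to\ell^2(X_n;\KK)$ by
\[
S^\pi_{xy}:=\Phi_{xy}\cdot\big(\pi(g_{x,1}),\dots,\pi(g_{x,m})\big).
\]
Let $p_g\in\B(\ell^2(\mathbb F))$ be the projection onto the reduced words beginning with the letter $g$. Then $\lambda(g)=l_g+r_g$, where $l_g:=p_g\lambda(g)$ and $r_g:=\lambda(g)p_{g^{-1}}$. Accordingly $S^\lambda=L\Phi+L'\Phi$, where $L$ and $L'$ are diagonal, with entries the rows $(l_{g_{x,j}})_j$ and $(r_{g_{x,j}})_j$.

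The $p_g$ are mutually orthogonal. Hence $\|L\|\le1$, and $r_gr_{g'}^*=0$ for distinct generators $g,g'$. The latter shows that $L'\Phi\Phi^*L'^*$ is diagonal, with entries of norm at most $m\eta_n^2$. Therefore
\[
\|S^\lambda\|\le\|G\|+\sqrt m\,\eta_n
\quad\text{and}\quad
\|[S^\lambda,c(\xi)]\|\le\|[\Phi,c(\xi)]\|+2\sqrt m\,\eta_n
\]
for every map $\xi$ from $X_n$ to the unit ball of $\ell^2_\RR$.

\emph{Step 2: finite-dimensional rows.} After an orthogonal transformation, which does not affect these norms, any such $\xi$ takes values in $\RR^{|X_n|}$. These maps form a compact set, and $c(\xi)$ may be taken to act on a fixed finite-dimensional exterior algebra. Since $\|S^\pi\|\le\sqrt m\|G\|$ for all $\pi$, the functions $\xi\mapsto\|[S^\pi,c(\xi)]\|$ are equicontinuous. Applying the Haagerup-Thorbj{\o}rnsen theorem on a finite net, we find a representation $\pi$ on a finite-dimensional space $\KK$ such that $S_n:=S^\pi$ satisfies
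\[
\|S_n\|\le\|G\|+\varepsilon_n
\quad\text{and}\quad
\|[S_n,c(\xi)]\|\le\|[\Phi_n,c(\xi)]\|+\varepsilon_n\quad\text{for all }\xi.
\]
Embed $\KK$ and $\KK^m$ isometrically into $\HH$, and put $S:=\sum_nS_n$. We have $\kappa_{S_n}\le\kappa_G+\varepsilon_n$, and each $S_n$ has finite rank and finite propagation. By (M4), $S\in\Ccl(X)$.

\emph{Step 3: $S\notin C^*(X)$.} Let $S'$ have propagation at most $R$. For fixed $n$, let $S'_n:\ell^2(X_n;\KK^m)\to\ell^2(X_n;\KK)$ be its compression and put $k:=\dim\KK$. Choose a unit vector $v\in\ell^2(X_n)$ with $\|\Phi v\|\ge1$, and define $J\zeta:=v\otimes\zeta$ for $\zeta\in\KK^m$. In the Hilbert-Schmidt norm,
\[
\|S_nJ\|_2^2=mk\|\Phi v\|^2\ge mk
\quad\text{and}\quad
\|(S_n-S'_n)J\|_2\le\sqrt{mk}\,\|S-S'\|.
\]
The operator $\chi_{\{x\}}S'_nJ$ has rank at most $k$ and norm at most $\|S'\|\,\|\chi_{B(x,R)}v\|$. Summing over $x$ gives $\|S'_nJ\|_2^2\le kN(R)\|S'\|^2$. It follows that
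\[
1\le\|S-S'\|+\|S'\|\sqrt{N(R)/m_n}.
\]
Letting $n\to\infty$, we obtain $\|S-S'\|\ge1$.
\end{proof}

\subsection{The case of sequences}

\begin{defn}
Let $(X_n)$ be a sequence of disjoint finite subsets of $X$, let $(\KK_n)$ be a sequence of separable infinite-dimensional Hilbert spaces, and let $\nu\in\{\beta,\kappa,\omega\}$. We denote by $\A_\nu(\KK_n)$ the set of bounded sequences $(T_n)$, with $T_n\in\K(\ell^2(X_n;\KK_n))$, such that $\sup_n\nu_{T_n}(R)\to0$ as $R\to\infty$. If all $\KK_n=\HH$, we write $\A_\nu$.
\end{defn}

By (M4), $\A_\beta\subseteq\A_\kappa\subseteq\A_\omega$ are the $C^*$-subalgebras of $C^*(X)\subseteq\Ccl(X)\subseteq C^*_q(X)$ consisting of sums of operators supported on the $X_n$. By (M2), bounded sequences of diagonal operators are multipliers of $\A_\nu(\KK_n)$.

\section{The coarse Mayer-Vietoris argument}\label{sec:MV}

The following reduction is modelled on \cite[Section 4]{BCZ23} and \cite{HRY93}.

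\begin{lem}\label{lem:reduction}
Let $\nu\in\{\kappa,\omega\}$. Suppose that $\A_\beta\hookrightarrow\A_\nu$ induces an isomorphism in $K$-theory for every sequence of disjoint finite subsets of $X$. Then so does the inclusion of $C^*(X)$ into $\Ccl(X)$ if $\nu=\kappa$, and into $C^*_q(X)$ if $\nu=\omega$.
\end{lem}

\begin{proof}
For $\mu\in\{\beta,\nu\}$ and $Y\subseteq X$, let $C_\mu(Y)$ be the algebra of locally compact $T$ supported on $Y$ with $\mu_T(R)\to0$.

First let $Y=\bigsqcup_nX_n$ be sparse and $T\in C_\mu(Y)$. By (M2), $T':=\sum_n\chi_{X_n}T\chi_{X_n}$ lies in $\A_\mu$. Given $R$, merge finitely many of the $X_n$ to get a partition of $Y$ into mutually $R$-separated sets. Lemma \ref{lem:partition}, with $G=Y$, shows that $T-T'$ is within $4\omega_T(R)$ of a compact operator. Hence $T-T'$ is compact. Writing $\K=\K(\ell^2(Y;\HH))$, we obtain
\[
C_\mu(Y)/\K\cong\A_\mu\Big/\bigoplus_n\K(\ell^2(X_n;\HH)).
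\]
The two ideals do not depend on $\mu$. By two applications of the Five Lemma, $K_*(C_\beta(Y))\to K_*(C_\nu(Y))$ is an isomorphism.

Now fix $x_0\in X$. Let $A$ be the set of $x$ for which $\lfloor\sqrt{d(x,x_0)}\rfloor$ is even, and let $B:=X\setminus A$. For each $R$, the sets $\Nd_R(A)$, $\Nd_R(B)$ and their intersection are sparse. Put
\[
I_\mu(A):=\overline{\bigcup_RC_\mu(\Nd_R(A))}=\big\{T\in C_\mu(X):\|T-\chi_{\Nd_R(A)}T\chi_{\Nd_R(A)}\|\to0\big\},
\]
and define $I_\mu(B)$ likewise. For $T\in C_\mu(X)$, the operator $T\chi_{\Nd_R(A)}$ is within $\omega_T(R')$ of $\chi_{\Nd_{R+R'}(A)}T\chi_{\Nd_R(A)}$, so it lies in $I_\mu(A)$. The same holds for $B$. Thus $I_\mu(A)$ and $I_\mu(B)$ are ideals, and their sum is $C_\mu(X)$ because $T=T\chi_A+T\chi_B$. By the second description, their intersection is the closure of $\bigcup_RC_\mu(\Nd_R(A)\cap\Nd_R(B))$.

By the sparse case and the continuity of $K$-theory, passing from $\beta$ to $\nu$ induces isomorphisms for both ideals and for their intersection. The Mayer-Vietoris sequence for a sum of two ideals \cite[Section 3]{HRY93} and the Five Lemma finish the proof.
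\end{proof}

\section{Julg-Valette operators on weighted cubes}\label{sec:JV}

Fix a weighted cube $(\{0,1\}^m,d_w)$. The operators $D_v$ below are weighted versions, for a single cube, of those in \cite{JV84,BGH19}.

\subsection{The operators and their projections}

A \emph{cell} is an element $\tau\in\{0,1,*\}^m$. Put $S(\tau):=\{i:\tau_i=*\}$ and $|\tau|:=|S(\tau)|$. The \emph{vertices of $\tau$} are the $z\in\{0,1\}^m$ which agree with $\tau$ outside $S(\tau)$. Let $\E:=\ell^2(\{0,1,*\}^m)$, graded by $\sigma\delta_\tau:=(-1)^{|\tau|}\delta_\tau$.

For $b\in\{0,1\}$, let $\tau[i\to b]$ be $\tau$ with its $i$-th entry replaced by $b$. Define
\[
\partial_i^b\delta_\tau:=
\begin{cases}
(-1)^{|\{j\in S(\tau):\,j<i\}|}\,\delta_{\tau[i\to b]},& i\in S(\tau);\\
0,&\text{otherwise}.
\end{cases}
\]
For $v\in\{0,1\}^m$, set
\[
\partial_v:=\sum_i\sqrt{w_i}\,\partial_i^{1-v_i},\qquad
D_v:=\partial_v+\partial_v^*,\qquad
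\ell(v,\tau):=\sum_{i:\,\tau_i\ne v_i}w_i .
\]
Comparing coordinates gives
\begin{equation}\label{eq:ell}
|\ell(v,\tau)-\ell(v',\tau)|\le d_w(v,v')\le\ell(v,\tau)+\ell(v',\tau).
\end{equation}

\begin{lem}\label{lem:JV}
We have $\partial_v^2=0$ and $D_v^2\delta_\tau=\ell(v,\tau)\delta_\tau$. In particular, $\ker D_v=\CC\delta_v$. If $v$ and $v'$ differ in at most one coordinate, then $\|D_v-D_{v'}\|\le2$.
\end{lem}

\begin{proof}
The space $\E$ is the graded tensor product of $m$ copies of $\ell^2(\{0,1,*\})$, and $\partial_i^b$ is an odd operator of square zero on the $i$-th factor. Odd operators on different factors anticommute. The operator $\partial_i^b+(\partial_i^b)^*$ has norm one, and its square is the projection onto the cells with $\tau_i\in\{b,*\}$. All the assertions follow.
\end{proof}

Define $h\in C_0(\RR)$ by $h(s):=(1-s^2)_++is(1-s^2)_+^{1/2}$. For $t>0$, set
\[
P^-:=\frac{1-\sigma}2\quad\text{and}\quad P_{v,t}:=P^-+\sigma h(D_v/t).
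\]

\begin{lem}\label{lem:projection}
\begin{enumerate}
\item $P_{v,t}$ is a projection, and $\rank P_{v,t}=\rank P^-+1$.
\item There is an absolute constant $t_1$ such that $\|P_{v,t}-P_{v',t}\|\le1/4$ whenever $t\ge t_1$ and $v,v'$ differ in at most one coordinate.
\end{enumerate}
\end{lem}

\begin{proof}
(1). The function $U:=2h-1$ has modulus one and satisfies $U(-s)=\overline{U(s)}$. Since $D_v$ is odd, $2P_{v,t}-1=\sigma U(D_v/t)$ is a self-adjoint unitary. The grading exchanges the $s$- and $(-s)$-eigenspaces of $D_v$, so only $\ker D_v$ contributes to the trace of $\sigma h(D_v/t)$. This trace is therefore $h(0)=1$.

(2). For bounded self-adjoint operators, $\|h(A)-h(A')\|\to0$ uniformly as $\|A-A'\|\to0$. Indeed, this holds for the functions $(s\pm i)^{-1}$, which generate $C_0(\RR)$. Now apply Lemma \ref{lem:JV}.
\end{proof}

\subsection{A Fock space model}

For $S=\{i_1<\dots<i_k\}$, put $e_S:=e_{i_1}\wedge\dots\wedge e_{i_k}\in\Lambda\CC^m$. Define
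\[
V:\E\to\ell^2(\{0,1\}^m)\otimes\Lambda\CC^m,\qquad
V\delta_\tau:=2^{-|\tau|/2}\sum_{z\text{ a vertex of }\tau}\delta_z\otimes e_{S(\tau)}.
\]
This is an isometry, since distinct cells with the same $S(\tau)$ have no common vertex. For $z,v\in\{0,1\}^m$, put $\xi_z(v):=\sum_{i:\,z_i\ne v_i}\sqrt{w_i}\,e_i\in\RR^m$. Then
\begin{equation}\label{eq:xi}
\|\xi_z(v)-\xi_z(v')\|^2=d_w(v,v'),\qquad
\|\xi_z(v)\|^2\le\ell(v,\tau)\ \text{ if $z$ is a vertex of }\tau.
\end{equation}

\begin{lem}\label{lem:Fock}
$\partial_v=\sqrt2\,V^*\big(\bigoplus_za(\xi_z(v))\big)V$.
\end{lem}

\begin{proof}
For $i\in S(\tau)$, the vector $a(e_i)e_{S(\tau)}$ is $e_{S(\tau)\setminus\{i\}}$ times the sign in the definition of $\partial_i^b$. For other $i$ it is zero. If $i\in S(\tau)$, then the vertices $z$ of $\tau$ with $z_i\ne v_i$ are exactly the vertices of $\tau[i\to1-v_i]$, a cell of dimension $|\tau|-1$. Hence $\big(\bigoplus_za(\xi_z(v))\big)V\delta_\tau=2^{-1/2}V\partial_v\delta_\tau$.
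\end{proof}

\section{Commutator estimates}\label{sec:comm}

Fix a non-decreasing function $\rho$, and a function $\mu:[1,\infty)\to[0,\infty)$ which tends to zero at infinity. In this section we consider the following data:
\begin{itemize}
\item a finite set $Y\subseteq X$ and a map $\varphi$ from $Y$ to a weighted cube which is \emph{$\rho$-controlled}, that is, $d_w(\varphi(x),\varphi(y))\le\rho(d(x,y))$;
\item a compact operator $T$ on $\ell^2(Y;\HH)$ with $\|T\|\le1$.
\end{itemize}
We assume that one of the following holds:
\begin{itemize}
\item[(a)] $\kappa_T\le\mu$;
\item[(b)] $\omega_T\le\mu$, and all the weights are equal to $1$.
\end{itemize}
The word \emph{uniformly} means at a rate depending only on $X$, $\rho$ and $\mu$. In particular, the rate is independent of the dimension $m$ of the cube. By Proposition \ref{prop:between}, $\omega_T(R)\to0$ uniformly in both cases.

We amplify $T$ to $\ell^2(Y;\HH\otimes\E)$, which does not change $\omega_T$. On this space, let $\partial$, $D$ and $P_t$ be the diagonal operators whose entries at $x$ are $\partial_{\varphi(x)}$, $D_{\varphi(x)}$ and $P_{\varphi(x),t}$.

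\begin{prop}\label{prop:commutator}
In both cases, $\|[T,P_t]\|\to0$ uniformly as $t\to\infty$.
\end{prop}

The rest of the section proves this proposition. Put
\[
\Psi_t:=(1-D^2/t^2)_+^{1/4}\quad\text{and}\quad B_t:=t^{-1}\Psi_t\partial\Psi_t .
\]
By Lemma \ref{lem:JV}, $\Psi_t$ is the direct sum, over the cells $\tau$, of the scalar functions $x\mapsto(1-\ell(\varphi(x),\tau)/t^2)_+^{1/4}$. By \eqref{eq:ell}, each of them varies by at most $(\rho(R)/t^2)^{1/4}$ between points at distance at most $R$. Apply Lemma \ref{lem:scalar}, choosing first $\delta$, then $R$, and then $t$. We obtain
\begin{equation}\label{eq:Psi}
\|[T,\Psi_t]\|\to0\quad\text{uniformly as }t\to\infty.
\end{equation}
Now $P_t=P^-+\sigma\big(\Psi_t^4+i(B_t+B_t^*)\big)$, and $T$ commutes with $\sigma$. Also $T^*$ satisfies the same assumptions as $T$. So it remains to prove that
\begin{equation}\label{eq:goal}
\|[T,B_t]\|\to0\quad\text{uniformly as }t\to\infty.
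\end{equation}

\subsection{The Clifford quasi-local case}

\begin{proof}[Proof of \eqref{eq:goal} in case (a)]
For $z\in\{0,1\}^m$ and $x\in Y$, let $\tilde\xi_z(x)$ be the nearest point to $\xi_z(\varphi(x))/t$ in the unit ball of $\RR^m$. The entry of $\Psi_t$ at $x$ kills $\delta_\tau$ unless $\ell(\varphi(x),\tau)<t^2$. In that case \eqref{eq:xi} gives $\tilde\xi_z(x)=\xi_z(\varphi(x))/t$ for every vertex $z$ of $\tau$. Hence Lemma \ref{lem:Fock} yields
\[
B_t=\sqrt2\,\Psi_tV^*\Big(\bigoplus_za(\tilde\xi_z)\Big)V\Psi_t .
\]
Since $V$ does not depend on $x$, it intertwines the amplifications of $T$. Therefore
\[
\|[T,B_t]\|\le2\sqrt2\,\|[T,\Psi_t]\|+\sqrt2\max_z\|[T,a(\tilde\xi_z)]\|.
\]
The nearest point projection is $1$-Lipschitz, so $\|\tilde\xi_z(x)-\tilde\xi_z(y)\|\le\rho(d(x,y))^{1/2}/t$. Given $R\ge1$, Lemma \ref{lem:extension} bounds the maximum by $\mu(R)$ as soon as $t\ge2R\rho(5R^2)^{1/2}$. Together with \eqref{eq:Psi}, this proves \eqref{eq:goal}.
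\end{proof}

\subsection{The quasi-local case}

Assume (b). For $x,y\in Y$, let $\Delta(x,y)$ be the set of coordinates in which $\varphi(x)$ and $\varphi(y)$ differ. We say that a coordinate $i$ is \emph{$R$-close to $y$} if $i\in\Delta(x,y)$ for some $x\in Y$ with $d(x,y)\le R$. Since all the weights are $1$, at most
\[
M(R):=N(R)\rho(R)
\]
coordinates are $R$-close to any given point.

For $\theta\in(0,1)$ and $1\le i\le m$, define operators $T^\theta$ and $T^{\theta,i}$ by
\[
T^\theta_{xy}:=(1-\theta)^{|\Delta(x,y)|}\,T_{xy}
\quad\text{and}\quad
T^{\theta,i}_{xy}:=1_{i\in\Delta(x,y)}\,T^\theta_{xy}.
\]
Let $J\subseteq\{1,\dots,m\}$ be a random set containing each coordinate independently with probability $\theta$. It partitions $Y$ into the sets
\[
Y_z:=\{x\in Y:\varphi(x)|_J=z\},\qquad z\in\{0,1\}^J.
\]

The first lemma is a version of the Schur multiplier estimate of Li, Zhang and Zhu \cite[Section 4]{LZZb}.

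\begin{lem}\label{lem:damping}
For every $R$, we have $\|T-T^\theta\|\le4\omega_T(R)+2\sqrt{\theta M(R)}$.
\end{lem}

\begin{proof}
Put $O_J:=T-\sum_z\chi_{Y_z}T\chi_{Y_z}$. Then $\|O_J\|\le2$ and $\EE\,O_J=T-T^\theta$. Let $G_J$ be the set of points of $Y$ to which no coordinate in $J$ is $R$-close. By Lemma \ref{lem:partition}, $\|O_J\chi_{G_J}\|\le4\omega_T(R)$. A given point lies outside $G_J$ with probability at most $\theta M(R)$. Hence $\EE\|\chi_{Y\setminus G_J}\zeta\|^2\le\theta M(R)$ for every unit vector $\zeta$, and
\[
\|(T-T^\theta)\zeta\|\le\EE\|O_J\zeta\|\le4\omega_T(R)+2\sqrt{\theta M(R)}.\qedhere
\]
\end{proof}

The next lemma is the key step.

\begin{lem}\label{lem:row}
For all $\zeta_1,\dots,\zeta_m\in\ell^2(Y;\HH\otimes\E)$, the inequality
\[
\Big\|\sum_iT^{\theta,i}\zeta_i\Big\|\le\frac C{\sqrt\theta}\Big(\sum_i\|\zeta_i\|^2\Big)^{1/2}
\]
holds with $C=1$. If $\zeta_i(y)=0$ whenever $i$ is $R$-close to $y$, then it holds with $C=\omega_T(R)$.
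\end{lem}

\begin{proof}
For $z\in\{0,1\}^J$ and $i\in J$, let $z^i$ be $z$ with its $i$-th coordinate changed. Set
\[
\eta_{J,z}:=\sum_{i\in J}\chi_{Y_{z^i}}\zeta_i
\quad\text{and}\quad
\eta_J:=\sum_z\chi_{Y_z}T\eta_{J,z}.
\]
Thus
\[
\eta_J(x)=\sum_i\sum_y1_{\Delta(x,y)\cap J=\{i\}}\,T_{xy}\zeta_i(y).
\]
For $i\in\Delta(x,y)$, the event $\Delta(x,y)\cap J=\{i\}$ has probability $\theta(1-\theta)^{|\Delta(x,y)|-1}$. Hence
\begin{equation}\label{eq:mean}
\sum_iT^{\theta,i}\zeta_i=\frac{1-\theta}\theta\,\EE\,\eta_J .
\end{equation}

We claim that $\|\chi_{Y_z}T\eta_{J,z}\|\le C\|\eta_{J,z}\|$. This is clear for $C=1$. Under the extra assumption, let $x\in Y_z$ and $\eta_{J,z}(y)\neq0$. Then $y\in Y_{z^i}$ and $\zeta_i(y)\ne0$ for some $i\in J$. So $i\in\Delta(x,y)$ while $i$ is not $R$-close to $y$, which forces $d(x,y)>R$. Thus $Y_z$ and the support of $\eta_{J,z}$ are $R$-separated, and the claim follows.

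For fixed $z$ the sets $Y_{z^i}$, $i\in J$, are disjoint. For fixed $i$ they partition $Y$ as $z$ varies. Consequently,
\[
\|\eta_J\|^2\le C^2\sum_z\|\eta_{J,z}\|^2
=C^2\sum_z\sum_{i\in J}\|\chi_{Y_{z^i}}\zeta_i\|^2
=C^2\sum_{i\in J}\|\zeta_i\|^2 .
\]
So $\EE\|\eta_J\|^2\le C^2\theta\sum_i\|\zeta_i\|^2$, and the lemma follows from \eqref{eq:mean}.
\end{proof}

\begin{lem}\label{lem:derivative}
For all $R,t>0$, we have
\[
\|[T^\theta,\partial]\Psi_t\|\le\sqrt{2/\theta}\,\big(t\,\omega_T(R)+\sqrt{M(R)}\big).
\]
\end{lem}

\begin{proof}
Let $\zeta$ be a unit vector in the range of $\Psi_t$, and put
\[
\zeta_i(y):=\big(\partial_i^{1-\varphi(y)_i}-\partial_i^{\varphi(y)_i}\big)\zeta(y).
\]
Then $(\partial_{\varphi(y)}-\partial_{\varphi(x)})\zeta(y)=\sum_{i\in\Delta(x,y)}\zeta_i(y)$, and hence
\[
[T^\theta,\partial]\zeta=\sum_iT^{\theta,i}\zeta_i .
\]
Let $q_i$ be the projection of $\E$ onto the cells with $\tau_i=*$. Then $\|\zeta_i(y)\|^2=2\|q_i\zeta(y)\|^2$ and $\sum_iq_i\delta_\tau=|\tau|\delta_\tau$. The vector $\zeta(y)$ involves only cells with $|\tau|\le\ell(\varphi(y),\tau)<t^2$. Therefore $\sum_i\|\zeta_i\|^2\le2t^2$.

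Write $\zeta_i=\zeta_i'+\zeta_i''$, where $\zeta'_i$ is the restriction of $\zeta_i$ to the points to which $i$ is $R$-close. Since $\|\zeta_i(y)\|^2\le2\|\zeta(y)\|^2$ for each $i$, we get
\[
\sum_i\|\zeta'_i\|^2\le2M(R)\quad\text{and}\quad\sum_i\|\zeta''_i\|^2\le2t^2 .
\]
Apply Lemma \ref{lem:row} to $(\zeta_i')$ with $C=1$, and to $(\zeta_i'')$ with $C=\omega_T(R)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} in case (b)]
Since $\partial^*\partial+\partial\partial^*=D^2$, both $\partial\Psi_t$ and $\Psi_t\partial$ have norm at most $t$. By the Leibniz rule and Lemma \ref{lem:derivative},
\begin{align*}
\|[T,B_t]\|&\le2\|[T,\Psi_t]\|+t^{-1}\|\Psi_t[T,\partial]\Psi_t\|\\
&\le2\|[T,\Psi_t]\|+2\|T-T^\theta\|+\sqrt{2/\theta}\,\mu(R)+t^{-1}\sqrt{2M(R)/\theta}.
\end{align*}
Let $\varepsilon>0$. By Lemma \ref{lem:damping}, we can choose $\theta$ so that the second term is less than $\varepsilon$. Next choose $R$ so that the third term is less than $\varepsilon$. For all large $t$ the fourth term is less than $\varepsilon$, and by \eqref{eq:Psi} so is the first. These choices depend only on $\varepsilon$, $X$, $\rho$ and $\mu$.
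\end{proof}

This completes the proof of Proposition \ref{prop:commutator}.

\section{Proof of the main theorems}\label{sec:proof}

Theorems \ref{thm:B}(1) and \ref{thm:C} are the special cases of the following result in which $f$ is a coarse embedding.

\begin{thm}\label{thm:general}
Let $X$ be a discrete metric space with bounded geometry, and let $f:X\to Z$ be a uniformly expansive map with Property A fibres.
\begin{enumerate}
\item If $Z$ is a Hilbert space, then $K_*(C^*(X))\to K_*(\Ccl(X))$ is an isomorphism.
\item If $Z=\Q$, then $K_*(C^*(X))\to K_*(C^*_q(X))$ is an isomorphism.
\end{enumerate}
\end{thm}

Put $\nu:=\kappa$ in case (1) and $\nu:=\omega$ in case (2). Let $\rho$ be a non-decreasing function with $d_Z(f(x),f(y))\le\rho(d(x,y))$, and fix a sequence $(X_n)$ of disjoint finite subsets of $X$. By Lemma \ref{lem:cuts}, there are maps $\varphi_n$ from $X_n$ to weighted cubes $\{0,1\}^{m_n}$ with
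\[
d_w(\varphi_n(x),\varphi_n(y))=d_Z(f(x),f(y)),
\]
and in case (2) all the weights are $1$. Let $\E_n$ be the corresponding spaces of cells. Let $P_t$, $D$, $\sigma$ and $P^-$ now denote the sequences of diagonal operators on the spaces $\ell^2(X_n;\HH\otimes\E_n)$ associated to the $\varphi_n$.

\subsection{The twisting map}

Let $\Omega$ be a compact Hausdorff space. An invertible element $g\in1+C(\Omega,\A_\nu(\KK_n))$ defines a class $[g]\in K_1(C(\Omega,\A_\nu))$ through any choice of unitaries $\KK_n\cong\HH$. Sequences of isometries of $\HH$ are multipliers of $\A_\nu$, and conjugation by an isometric multiplier induces the identity in $K$-theory. Hence $[g]$ does not depend on the choice, and $[g\oplus g']=[g]+[g']$. Moreover, every class is represented by a unitary in $1+C(\Omega,\A_\nu)$. The same holds with $\beta$ in place of $\nu$.

For a unitary $u=1+T$ with $T\in C(\Omega,\A_\nu)$, define
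\[
\Gamma_t(u):=(1+TP_t)(1+TP^-)^*\in1+C(\Omega,\A_\nu(\HH\otimes\E_n)).
\]
Note that $1+TP^-$ is unitary, since $P^-$ commutes with $T$.

\begin{lem}\label{lem:localise}
For every $t>0$, we have $\Gamma_t(u)\in1+C(\Omega,\A_\beta(\HH\otimes\E_n))$.
\end{lem}

\begin{proof}
We may argue at one point of $\Omega$. Let $\Pi$ be the spectral projection of $D^2$ for $[0,t^2]$. The diagonal operator $H:=P_t-P^-=\sigma h(D/t)$ satisfies $H=\Pi H\Pi$. Hence
\[
\Gamma_t(u)-1=TH(1+T^*P^-)=(T\Pi)H+(T\Pi)H(T\Pi)^*P^- .
\]
It is therefore enough to show that $T\Pi\in\A_\beta(\HH\otimes\E_n)$. By Lemma \ref{lem:JV}, the $n$-th term of $T\Pi$ is
\[
\bigoplus_\tau T_n\chi_{F_{n,\tau}},\quad\text{where}\quad F_{n,\tau}:=\{x\in X_n:\ell(\varphi_n(x),\tau)\le t^2\}.
\]
Fix $r>0$ and put $F'_{n,\tau}:=X_n\cap\Nd_r(F_{n,\tau})$. By \eqref{eq:ell}, $\diam f(F'_{n,\tau})\le2t^2+2\rho(r)$. So these sets have Property A uniformly, and Lemma \ref{lem:SZ} applies to the operators $\chi_{F'_{n,\tau}}T_n\chi_{F_{n,\tau}}$. They differ from $T_n\chi_{F_{n,\tau}}$ by at most $\omega_{T_n}(r)$ in norm. Thus
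\[
\limsup_{R\to\infty}\,\sup_{n,\tau}\beta_{T_n\chi_{F_{n,\tau}}}(R)\le\sup_n\omega_{T_n}(r).
\]
Let $r\to\infty$ and use (M3).
\end{proof}

The next proof connects two elements by chains whose lengths are unbounded in $n$. We deal with this by a stacking argument, as in \cite[Section 12.6]{WY20}.

\begin{lem}\label{lem:identity}
For all sufficiently large $t$, the element $\Gamma_t(u)$ is invertible and $[\Gamma_t(u)]=[u]$ in $K_1(C(\Omega,\A_\nu))$. If $T\in C(\Omega,\A_\beta)$, then this equality holds in $K_1(C(\Omega,\A_\beta))$.
\end{lem}

\begin{proof}
For $0\le j\le m_n$, let $\varphi_{n,j}$ be $\varphi_n$ with its first $j$ coordinates replaced by $0$. All these maps are $\rho$-controlled. Let $P_{n,j}$ be the diagonal projection with entries $P_{\varphi_{n,j}(x),t}$.

By (M1) and the compactness of $\Omega$, the quantity $\sup_{n,\,z\in\Omega}\nu_{T_n(z)}(R)$ tends to zero as $R\to\infty$. Apply Proposition \ref{prop:commutator} to the contractions $T_n(z)/2$, and use Lemma \ref{lem:projection}(2). For all large $t$ we get
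\[
\|[u_n(z),P_{n,j}]\|\le\tfrac12\quad\text{and}\quad\|P_{n,j}-P_{n,j+1}\|\le\tfrac14
\]
for all $n$, $j$ and $z$. Fix such a $t$ and put
\[
g_{n,j}:=1+T_nP_{n,j}=u_nP_{n,j}+(1-P_{n,j}).
\]
Dropping the indices, we have
\[
g^*g-1=Pu^*(1-P)+(1-P)uP\quad\text{and}\quad gg^*-1=uPu^*-P .
\]
Both have norm at most $\|[u,P]\|\le1/2$. So $g_{n,j}$ is invertible with $\|g_{n,j}^{-1}\|\le\sqrt2$. In particular, $\Gamma_t(u)$ is invertible. We also have $\|g_{n,j}-g_{n,j+1}\|\le1/2$.

Consider the sequences
\[
g^0:=(g_{n,0})_n,\quad g^1:=(g_{n,m_n})_n,\quad
W:=\Big(\bigoplus_{j=0}^{m_n-1}g_{n,j}\Big)_n,\quad
W':=\Big(\bigoplus_{j=1}^{m_n}g_{n,j}\Big)_n .
\]
Each is the identity plus the product of an amplification of $T$ with a diagonal projection. By (M2) and (M3), each lies in $1+C(\Omega,\A_\nu(\KK_n))$ for the evident spaces $\KK_n$, and each is invertible. Since $\|W-W'\|\le1/2<\|W^{-1}\|^{-1}$, we have $[W]=[W']$. But $W\oplus g^1=g^0\oplus W'$, and therefore $[g^0]=[g^1]$.

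The map $\varphi_{n,m_n}$ is constant. So $P_{n,m_n}$ is given by a single projection on $\E_n$, whose rank exceeds that of $P^-$ by one (Lemma \ref{lem:projection}). Hence $g^1\oplus1$ is conjugate to $u\oplus(1+TP^-)$ by unitaries between the coefficient spaces. We conclude that
\[
[\Gamma_t(u)]=[g^0]-[1+TP^-]=[g^1]-[1+TP^-]=[u].
\]
If $T\in C(\Omega,\A_\beta)$, then by (M2) and (M3) the whole argument takes place in the algebras $\A_\beta(\KK_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We show that $K_1(C(\Omega,\A_\beta))\to K_1(C(\Omega,\A_\nu))$ is bijective for every $\Omega$.

Let $u\in1+C(\Omega,\A_\nu)$ be unitary and let $t$ be large. By Lemmas \ref{lem:localise} and \ref{lem:identity} and spectral permanence, $\Gamma_t(u)$ is invertible in $1+C(\Omega,\A_\beta(\HH\otimes\E_n))$, and its class maps to $[u]$. This proves surjectivity.

Now let $u\in1+C(\Omega,\A_\beta)$ be a unitary whose class maps to zero. After adding an identity summand and identifying the coefficient space with $\HH$, there is a path $(u_s)$ of unitaries in $1+C(\Omega,\A_\nu)$ from $u$ to $1$. Apply the two lemmas over $\Omega\times[0,1]$. For large $t$, the elements $\Gamma_t(u_s)$ form a path of invertibles in $1+C(\Omega,\A_\beta(\HH\otimes\E_n))$ from $\Gamma_t(u)$ to $1$. By the last part of Lemma \ref{lem:identity}, $[u]=[\Gamma_t(u)]=0$ in $K_1(C(\Omega,\A_\beta))$. This proves injectivity.

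Finally, take $\Omega$ to be the circle. There is a natural isomorphism $K_1(C(\Omega,A))\cong K_1(A)\oplus K_0(A)$ for $C^*$-algebras $A$. So $\A_\beta\hookrightarrow\A_\nu$ induces an isomorphism in both degrees. Since $(X_n)$ was arbitrary, Lemma \ref{lem:reduction} completes the proof.
\end{proof}

\subsection{Examples}

\begin{ex}
Arzhantseva, Guentner and \v{S}pakula \cite{AGS12} construct a box space $\bigsqcup_nX_n$ of the free group of rank two which fails Property A. They equip each $X_n$ with walls and show that the number of separating walls defines a metric which is coarsely equivalent to the graph metric, uniformly in $n$. Using the walls as coordinates, and further coordinates to move the $X_n$ apart, gives a coarse embedding into $\Q$.

Osajda \cite[Theorem 2]{Osa20} constructs finitely generated groups without Property A which act properly on CAT(0) cube complexes. An orbit map gives a coarse embedding into $\Q$.

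For all these spaces, $C^*(X)\neq C^*_q(X)$, while the inclusion induces an isomorphism in $K$-theory by Theorem \ref{thm:C}.
\end{ex}

\begin{ex}\label{ex:lifts}
The following variant of the relative expanders of \cite{AT15} satisfies the hypothesis of Theorem \ref{thm:general}(2), but does not coarsely embed into Hilbert space.

After discarding finitely many terms, the graphs $X_n$ above are simple and $4$-regular, with girth tending to infinity. By \cite{MSS15}, each has a double cover $Y_n\to X_n$ whose new adjacency eigenvalues are at most $2\sqrt3$. Let $Y$ be a coarse disjoint union of the $Y_n$, and let $y\mapsto y'$ be the deck transformation. For $y\in Y_n$, the distance $d(y,y')$ is at least the girth of $X_n$.

Given $r$ and $R$, the preimage of an $r$-ball in $X_n$ is, for large $n$, a union of two $R$-separated $r$-balls. Hence the uniformly expansive map $Y\to\bigsqcup_nX_n\to\Q$ has Property A fibres, and $K_*(C^*(Y))\to K_*(C^*_q(Y))$ is an isomorphism. Composing with $\Q\subseteq\ell^2_\RR$ shows that Theorem \ref{thm:general}(1) applies as well.

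On the other hand, let $F$ map $Y_n$ to a Hilbert space, with adjacent vertices sent to points at distance at most $C$. The function $g(y):=F(y)-F(y')$ is odd under the deck transformation, so
\[
(4-2\sqrt3)\sum_y\|g(y)\|^2\le\sum_{\{y,z\}\text{ an edge}}\|g(y)-g(z)\|^2\le8C^2|Y_n|.
\]
Thus $\|F(y)-F(y')\|\le4C$ for some $y\in Y_n$, and $Y$ admits no coarse embedding into Hilbert space.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AGS12} G. Arzhantseva, E. Guentner and J. \v{S}pakula, \emph{Coarse non-amenability and coarse embeddings}, Geom. Funct. Anal. \textbf{22} (2012), 22--36.

\bibitem{AT15} G. Arzhantseva and R. Tessera, \emph{Relative expanders}, Geom. Funct. Anal. \textbf{25} (2015), 317--341.

\bibitem{BCZ23} H. Bao, X. Chen and J. Zhang, \emph{Strongly quasi-local algebras and their $K$-theories}, J. Noncommut. Geom. \textbf{17} (2023), 241--285.

\bibitem{BGH19} J. Brodzki, E. Guentner and N. Higson, \emph{A differential complex for CAT(0) cubical spaces}, Adv. Math. \textbf{347} (2019), 1054--1111.

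\bibitem{Eng19} A. Engel, \emph{Rough index theory on spaces of polynomial growth and contractibility}, arXiv:1505.03988.

\bibitem{FLZ} B. Fu, K. Li and J. Zhang, \emph{Quasi-locality and weak containment for Roe algebras}, arXiv:2611.21255.

\bibitem{HP93} U. Haagerup and G. Pisier, \emph{Bounded linear operators between $C^*$-algebras}, Duke Math. J. \textbf{71} (1993), 889--925.

\bibitem{HT05} U. Haagerup and S. Thorbj{\o}rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group}, Ann. of Math. (2) \textbf{162} (2005), 711--775.

\bibitem{HRY93} N. Higson, J. Roe and G. Yu, \emph{A coarse Mayer-Vietoris principle}, Math. Proc. Cambridge Philos. Soc. \textbf{114} (1993), 85--97.

\bibitem{JV84} P. Julg and A. Valette, \emph{$K$-theoretic amenability for $SL_2(\mathbb{Q}_p)$, and the action on the associated tree}, J. Funct. Anal. \textbf{58} (1984), 194--215.

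\bibitem{LZZa} K. Li, J. Zhang and J. Zhu, \emph{$K$-theoretic comparison of Roe and quasi-local algebras via projections}, arXiv:2608.22439.

\bibitem{LZZb} K. Li, J. Zhang and J. Zhu, \emph{Characterisations for coarse embeddability via quasi-locality and Schur multipliers}, arXiv:2610.21632.

\bibitem{MSS15} A. Marcus, D. Spielman and N. Srivastava, \emph{Interlacing families I: Bipartite Ramanujan graphs of all degrees}, Ann. of Math. (2) \textbf{182} (2015), 307--325.

\bibitem{Osa20} D. Osajda, \emph{Small cancellation labellings of some infinite graphs and applications}, Acta Math. \textbf{225} (2020), 159--191.

\bibitem{Oza} N. Ozawa, \emph{Embeddings of matrix algebras into uniform Roe algebras and quasi-local algebras}, arXiv:2310.03677.

\bibitem{Roe88} J. Roe, \emph{An index theorem on open manifolds. I, II}, J. Differential Geom. \textbf{27} (1988), 87--113, 115--136.

\bibitem{RW14} J. Roe and R. Willett, \emph{Ghostbusting and property A}, J. Funct. Anal. \textbf{266} (2014), 1674--1684.

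\bibitem{ST19} J. \v{S}pakula and A. Tikuisis, \emph{Relative commutant pictures of Roe algebras}, Comm. Math. Phys. \textbf{365} (2019), 1019--1048.

\bibitem{SW13} J. \v{S}pakula and R. Willett, \emph{Maximal and reduced Roe algebras of coarsely embeddable spaces}, J. Reine Angew. Math. \textbf{678} (2013), 35--68.

\bibitem{SZ20} J. \v{S}pakula and J. Zhang, \emph{Quasi-locality and Property A}, J. Funct. Anal. \textbf{278} (2020), 108299.

\bibitem{WY20} R. Willett and G. Yu, \emph{Higher index theory}, Cambridge University Press, 2020.

\bibitem{Yu00} G. Yu, \emph{The coarse Baum-Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. \textbf{139} (2000), 201--240.

\end{thebibliography}

\end{document}
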